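\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{DT invariants from derivations of the shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Mozgovoy proved that the dual of the cohomological Hall algebra of a symmetric quiver is the universal envelope of a vertex Lie algebra which, in each dimension vector, is a free $\bQ[\dd]$-module of finite rank. We give a short elementary proof. Singling out one variable of a symmetric polynomial defines a derivation of the shuffle product, and the transposes of these derivations generate the vertex bialgebra. Finiteness of the rank then follows by counting weights.
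\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attached to every quiver $Q$ its cohomological Hall algebra (CoHA) $\cH_Q$, and described it as a space of symmetric polynomials with a shuffle product. When $Q$ is symmetric, this product is commutative up to signs, and the refined Donaldson--Thomas (DT) invariants of $Q$ are read off from a factorization of the Poincar\'e series of $\cH_Q$. Efimov \cite{Ef} showed that $\cH_Q$ is a free commutative algebra and that the DT invariants are Laurent polynomials with non-negative coefficients.
\medskip

Vertex algebras entered the subject with the work of Joyce \cite{Jo}, who found them on the homology of moduli stacks. Their compatibility with the CoHA product was studied by Latyntsev \cite{La}. Dotsenko and Mozgovoy \cite{DM} used vertex algebras to explain Efimov's theorem, and their main result is the subject of this paper.

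\begin{theorem}[{\cite[Theorem 1.1]{DM}; proved in \S\ref{sec:proof}}]\label{th:main}
Let $Q$ be a symmetric quiver with vertex set $I$ and Euler form $\chi$, and put $L=\bZ^I$.
\begin{enumerate}
\item The coproduct of the graded dual $\cH_Q^\vee$ is part of a canonical vertex bialgebra structure, which is cocommutative and connected.
\item The primitive elements form an $L\times\bZ$-graded vertex Lie algebra $C$, and $\cH_Q^\vee$ is isomorphic, as a vertex bialgebra, to its universal enveloping vertex algebra $\cU(C)$. Moreover, $C$ is a Lie algebra, and $\cH_Q^\vee\cong U(C)$ as coalgebras.
\item The derivation $\dd$ of $C$ preserves the $L$-degree, lowers the cohomological degree by $2$, and makes $C$ a free $\bQ[\dd]$-module.
\item Write $C/\dd C=\bigoplus_{\bd\in L,\,k\in\bZ}W_\bd^k$. Then every $W_\bd=\bigoplus_kW_\bd^k$ has finite dimension, and $W_\bd^k=0$ unless $k\equiv\chi(\bd,\bd)\pmod 2$.
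\end{enumerate}
\end{theorem}

The proof in \cite{DM} starts from a free vertex algebra. This algebra is shown to be a universal envelope by means of coefficient Lie algebras, and is identified with $\cH_Q^\vee$ through Roitman's embedding \cite{Ro} into a lattice vertex algebra. The finiteness in (4) is deduced from a formula for the Poincar\'e polynomials of non-commutative Hilbert schemes. The Koszul duality approach to DT invariants in \cite{DFR} relies on \cite{DM} at one of its steps. A second route was recently found by Jindal, Kaubrys and Latyntsev \cite{JKL}. They construct Joyce's vertex coproduct geometrically, prove that it is compatible with the CoHA product, and obtain the universal envelope from the Milnor--Moore theorem for vertex bialgebras \cite{HLX}.
\medskip

Our proof uses one operator for each vertex $i$. It takes a symmetric polynomial $f$, gives one variable of colour $i$ the name $z$, and multiplies by the inverse of the shuffle kernel:
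\[
(R_i(z)f)(X)=f(z,X)\prod_{x\in X}(z-x)^{\chi(z,x)}.
\]
The argument consists of three observations.
\begin{itemize}
\item The operator $R_i(z)$ is injective on polynomials that have a variable of colour $i$. So the transposed fields generate $\cH_Q^\vee$, and the vertex algebra axioms have to be checked for these fields only.
\item The operator $R_i(z)$ is a derivation, because a shuffle sends $z$ to one of two factors. So $\cH_Q^\vee$ is a vertex bialgebra with finitely many primitive generators. The vertex Lie algebra that they generate turns out to be all of $C$.
\item Each operation $a(n)b$ with $n\ge0$ lowers the weight. The dimension vector fixes the number of operations in an iterated product of generators, and also bounds its weight from below. So $W_\bd$ is finite-dimensional.
\end{itemize}
Apart from the shuffle formula, we use only the textbook facts on vertex algebras stated in \S\ref{sec:VA}. We need no lattice or free vertex algebras, no geometry of moduli spaces, and neither the Poincar\'e--Birkhoff--Witt nor the Milnor--Moore theorem. The weight count also yields Efimov's bound on the degrees of DT invariants, which takes a separate argument in \cite{Ef}.
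\medskip

Several ingredients have earlier sources. Up to signs, $R_i(z)$ is a component of Joyce's vertex coproduct, and its Leibniz rule is a special case of the compatibility proved in \cite{La,JKL}. Generating the vertex Lie algebra by one element per vertex is an idea of \cite{DM}. The symmetrization argument of \S\ref{sec:prim} is adapted from the classical theory of Hopf algebras, see \cite[Appendix B]{Qu}. The sum of all variables, which we use to prove freeness, serves the same purpose in \cite{Ef,DM}.

\subsection*{Structure of the paper}
Signs and gradings are fixed in \S\ref{sec:conv}, the shuffle algebra is recalled in \S\ref{sec:coha}, and vertex algebras in \S\ref{sec:VA}. The proof of Theorem \ref{th:main} occupies \S\S\ref{sec:fields}--\ref{sec:proof}. In \S\ref{sec:free}, which that proof does not use, we check that our vertex bialgebra is the one of \cite{DM}.

\section{Conventions}\label{sec:conv}

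The ground field is $\bQ$. We fix a finite symmetric quiver $Q$ with vertex set $I$, and denote by $e_i$ the standard basis of $L=\bZ^I$. The Euler form is the symmetric bilinear form given by
\[
\chi(e_i,e_j)=\chi_{ij}=\delta_{ij}-\#\{\text{arrows }i\to j\}.
\]
For $\bd\in\bN^I$ we put $|\bd|=\sum_i\bd_i$. A power $(z-w)^n$ is expanded in non-negative powers of the second variable.

A graded space is a space $M=\bigoplus M_\bd^k$ with an $L$-degree $\bd$ and a cohomological degree $k\in\bZ$. Elements of $M_\bd^k$ have \emph{weight} $-k/2$. As in \cite{DM}, interchanging vectors or operators $a,b$ of $L$-degrees $\bd,\be$ produces the sign $(-1)^{\chi(a,b)}$, where $\chi(a,b)=\chi(\bd,\be)$. This rule governs commutators, tensor products of operators and symmetric algebras.

Standard facts about superalgebras remain valid with this rule. Indeed, the form $\chi(\bd,\be)+\chi(\bd,\bd)\chi(\be,\be)$ is bilinear and alternating modulo $2$, so it equals $\psi(\bd,\be)+\psi(\be,\bd)$ for some bilinear form $\psi$ modulo $2$. Multiplying all products by $(-1)^\psi$ turns our rule into the Koszul rule for the parity $\chi(\bd,\bd)$, see \cite[\S2.6]{KS}. None of our constructions involves $\psi$.

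\section{CoHA and its graded dual}\label{sec:coha}

\subsection{Shuffle algebra description}
We work with finite sets $X$ of variables, each variable having a colour in $I$. The \emph{type} of $X$ is the vector $\bd\in\bN^I$ that counts the variables of each colour. Let $\Lambda_\bd$ be the space of polynomials in such a set $X$ that are invariant under colour-preserving permutations. Then
\[
\cH_Q=\bigoplus_{\bd\in\bN^I}\Lambda_\bd,
\]
and a polynomial of degree $m$ in $\Lambda_\bd$ has cohomological degree $2m+\chi(\bd,\bd)$. For $f\in\Lambda_\bd$ we set $f(X)=0$ if $X$ is not of type $\bd$.

Write $\chi(x,y)=\chi_{ij}$ for variables $x,y$ of colours $i,j$. For disjoint sets $A,B$ of types $\bd,\be$, put
\[
E(A,B)=\prod_{x\in A,\ y\in B}(x-y)^{\chi(x,y)}=(-1)^{\chi(\bd,\be)}E(B,A).
\]
This function is multiplicative in each argument with respect to disjoint unions. By \cite[Theorems 1 and 2]{KS}, the CoHA product is associative and is given by
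\[
(f*g)(X)=\sum_{X=A\sqcup B}\frac{f(A)\,g(B)}{E(B,A)}.
\]
It preserves both degrees, and $f*g=(-1)^{\chi(f,g)}g*f$.

\subsection{The dual coalgebra}
Let $V=\cH_Q^\vee=\bigoplus_{\bd\in\bN^I}V_\bd$, where $V_\bd$ is the graded dual of $\Lambda_\bd$. The dual of the space of polynomials of degree $m$ has weight $\frac12\chi(\bd,\bd)+m$. Thus
\begin{equation}\label{eq:weights}
V_\bd\text{ has finite-dimensional weight spaces, with weights in }\tfrac12\chi(\bd,\bd)+\bN.
\end{equation}
We have $V_0=\bQ\one$, where $\langle\one,1\rangle=1$.

The coproduct $\Delta$ of $V$ is dual to $*$ under the pairing of tensor squares prescribed by the sign rule. Equivalently, $\Delta$ is the ordinary transpose, taken without signs, of the map $\mu(f\otimes g)=(-1)^{\chi(f,g)}f*g$. Explicitly,
\begin{equation}\label{eq:mu}
\mu(f\otimes g)(X)=\sum_{X=A\sqcup B}\frac{f(A)\,g(B)}{E(A,B)}.
\end{equation}
All transposes below are ordinary ones. The counit $\varepsilon$ is the projection to $V_0$. The coalgebra $V$ is cocommutative because $\cH_Q$ is commutative. It is connected because it is $\bN^I$-graded with $V_0=\bQ\one$.

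\section{Vertex algebras and vertex Lie algebras}\label{sec:VA}

Everything in this section is standard, see \cite{Kac,LL}.

\subsection{Graded vertex algebras}
A \emph{field} of $L$-degree $\bd$ and weight $h$ on a graded space $M$ is a series $a(z)=\sum_{n\in\bZ}a(n)z^{-n-1}$, where $a(n)$ is an operator of $L$-degree $\bd$ and weight $h-n-1$, and each vector is killed by $a(n)$ for $n\gg0$.

Suppose that $M$ is equipped with a vector $\one\in M_0^0$ and an operator $\dd$ of $L$-degree $0$ and weight $1$ such that $\dd\one=0$. A \emph{vertex algebra} structure on $(M,\one,\dd)$ is a linear degree-preserving assignment of fields $a\mapsto a(z)$ such that $\one(z)=\id$ and, for all homogeneous $a,b$,
\begin{enumerate}
\item[(a)] $a(z)\one\in a+zM[[z]]$;
\item[(b)] $[\dd,a(z)]=\dd_za(z)$;
\item[(c)] $(z-w)^N[a(z),b(w)]=0$ for $N\gg0$.
\end{enumerate}
For a set $\Gamma$ of homogeneous vectors, a \emph{monomial in $\Gamma$} of length $p\ge0$ is a vector
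\[
a_1(n_1)\cdots a_p(n_p)\one,\qquad a_k\in\Gamma,\ n_k\in\bZ.
\]

\begin{theorem}[{Existence theorem, \cite[Theorem 4.5]{Kac}}]\label{th:exist}
Let $(M,\one,\dd)$ be as above, and let $\Gamma\subset M$ be a linearly independent set of homogeneous vectors. Suppose that each $a\in\Gamma$ is assigned a field $a(z)$ of the same degrees, that \textup{(a)--(c)} hold for $a,b\in\Gamma$, and that the monomials in $\Gamma$ span $M$. Then this assignment extends uniquely to a vertex algebra structure.
\end{theorem}

In every vertex algebra we have
\begin{equation}\label{eq:der}
\dd a=a(-2)\one,\qquad [\dd,a(n)]=(\dd a)(n)=-n\,a(n-1),
\end{equation}
and the Borcherds identity \cite[\S4.8]{Kac} holds for all $l,m,n\in\bZ$:
\begin{multline}\label{eq:borch}
\sum_{k\ge0}\binom mk\big(a(l+k)b\big)(m+n-k)\\
=\sum_{k\ge0}(-1)^k\binom lk\Big(a(m+l-k)\,b(n+k)-(-1)^{l+\chi(a,b)}\,b(n+l-k)\,a(m+k)\Big).
\end{multline}
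The case $l=0$ is the commutator formula
\begin{equation}\label{eq:comm}
[a(m),b(n)]=\sum_{k\ge0}\binom mk\big(a(k)b\big)(m+n-k).
\end{equation}

\begin{lemma}\label{lm:gen}
Let a vertex algebra $M$ be generated by a set $\Gamma$ of homogeneous vectors.
\begin{enumerate}
\item The monomials in $\Gamma$ span $M$.
\item Let $\phi$ be a linear map of degree zero from $M$ to a vertex algebra. If $\phi(\one)=\one$ and $\phi\circ a(z)=\phi(a)(z)\circ\phi$ for all $a\in\Gamma$, then $\phi$ is a morphism of vertex algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ of \eqref{eq:borch} expresses the field of $a(l)b$ through the fields of $a$ and $b$. Hence the vectors $a$ for which all $a(n)$ preserve the span of the monomials form a vertex subalgebra, and so do the vectors $a$ with $\phi\circ a(z)=\phi(a)(z)\circ\phi$. Both subalgebras contain $\Gamma$, so both equal $M$. This proves (2), and (1) follows since $a=a(-1)\one$.
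\end{proof}

\subsection{Vertex bialgebras and enveloping algebras}
The tensor square of a vertex algebra $M$ is a vertex algebra with $(a\otimes b)(z)=a(z)\otimes b(z)$. One calls $M$ a \emph{vertex bialgebra} if it is also a coalgebra whose coproduct and counit are morphisms of vertex algebras. If $a$ is primitive, that is, $\Delta a=a\otimes\one+\one\otimes a$, we then have
\begin{equation}\label{eq:coder}
\Delta\circ a(n)=\big(a(n)\otimes\id+\id\otimes a(n)\big)\circ\Delta,\qquad n\in\bZ.
\end{equation}

\emph{Vertex Lie algebras}, or Lie conformal algebras \cite[\S2.7]{Kac}, axiomatize the operator $\dd$ and the products $a(n)b$ with $n\ge0$. In particular, a graded subspace of a vertex algebra that is closed under these operations is a vertex Lie algebra. The \emph{universal enveloping vertex algebra} $\cU(C)$ of a vertex Lie algebra $C$ is the universal vertex algebra receiving a morphism of vertex Lie algebras from $C$ \cite[Theorem 5.5]{Pr}. By the universal property, it is generated by the image of $C$, and it has a unique vertex bialgebra structure in which this image is primitive. We use nothing else about $\cU(C)$.

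\section{CoHA and its vertex bialgebra}

\subsection{The generating fields}\label{sec:fields}
Let $z$ be a variable of colour $i$. For $f\in\cH_Q$ define
\begin{equation}\label{eq:R}
(R_i(z)f)(X)=E(z,X)\,f(z\sqcup X),
\end{equation}
where we write $z$ for $\{z\}$ and expand in powers of $z^{-1}$. Thus $R_i(z)$ maps $\Lambda_{\bd+e_i}$ to $\Lambda_\bd((z^{-1}))$, and it vanishes on the components without variables of colour $i$. Define $v_i(z)=\sum_nv_i(n)z^{-n-1}$ and $\dd$ on $V$ as transposes:
\[
\langle v_i(z)a,f\rangle=\langle a,R_i(z)f\rangle,\qquad
\langle\dd a,f\rangle=\langle a,Df\rangle,\qquad
D=\sum_{x\in X}\frac{\dd}{\dd x}.
\]
The operator $\dd$ has $L$-degree $0$ and weight $1$, and $\dd\one=0$. If $f\in\Lambda_{\bd+e_i}$ has degree $m$, the coefficient of $z^{-n-1}$ in \eqref{eq:R} has degree $m+\chi(e_i,\bd)+n+1$. Hence $v_i(n)$ has $L$-degree $e_i$ and weight $\frac12\chi_{ii}-n-1$, and $v_i(z)$ is a field by \eqref{eq:weights}. Finally, let $v_i\in V_{e_i}$ be the functional $f\mapsto f(0)$. It has weight $\frac12\chi_{ii}$.

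\begin{proposition}\label{prop:VA}
There is a unique vertex algebra structure on $(V,\one,\dd)$ in which the field of $v_i$ is $v_i(z)$ for all $i\in I$. The vectors $v_i$ generate this vertex algebra.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem \ref{th:exist}.

(a) This follows from $\langle v_i(z)\one,f\rangle=f(z)$.

(b) The function $E(z,X)$ depends only on differences of variables, so it is killed by $\dd_z+D$. Therefore $R_i(z)D-DR_i(z)=\dd_zR_i(z)$, and (b) is the transpose of this equality.

(c) For variables $z,w$ of colours $i,j$, put
\[
h=E(z,X)\,E(w,X)\,f(z\sqcup w\sqcup X)\in\bQ[X][[z^{-1},w^{-1}]][z,w].
\]
By \eqref{eq:R},
\[
(R_j(w)R_i(z)f)(X)=(z-w)^{\chi_{ij}}h,\qquad
(R_i(z)R_j(w)f)(X)=(w-z)^{\chi_{ij}}h.
\]
After multiplication by $(z-w)^N$ with $N\ge|\chi_{ij}|$, these two series differ by the factor $(-1)^{\chi_{ij}}$. Transposing gives (c).

It remains to see that the monomials in the $v_i$ span $V$. Since $E(z,X)$ is invertible, $R_i(z)$ is injective on $\Lambda_{\bd+e_i}$. So the graded subspace $\sum_nv_i(n)V_\bd$ of $V_{\bd+e_i}$ has zero annihilator, and it equals $V_{\bd+e_i}$ by \eqref{eq:weights}. We conclude by induction on $|\bd|$.
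\end{proof}

\subsection{The coalgebra structure}

\begin{proposition}\label{prop:bialg}
The maps $\Delta$ and $\varepsilon$ make $V$ a vertex bialgebra, and the vectors $v_i$ are primitive.
\end{proposition}

\begin{proof}
Let $f\in\Lambda_\bd$ and $g\in\cH_Q$. Evaluate \eqref{eq:mu} on $z\sqcup X$, and sort the terms according to the factor that receives $z$. Multiplying by $E(z,X)=E(z,A)E(z,B)$, we obtain
\begin{multline*}
\big(R_i(z)\mu(f\otimes g)\big)(X)\\
=\sum_{X=A\sqcup B}\frac{E(z,A)f(z\sqcup A)\,g(B)+(-1)^{\chi(e_i,\bd)}f(A)\,E(z,B)g(z\sqcup B)}{E(A,B)}.
\end{multline*}
The sign here is $E(z,A)/E(A,z)$. In other words,
\[
R_i(z)\mu(f\otimes g)=\mu\big(R_i(z)f\otimes g\big)+(-1)^{\chi(e_i,\bd)}\mu\big(f\otimes R_i(z)g\big).
\]
The transpose of this Leibniz rule is
\[
\Delta\circ v_i(z)=\big(v_i(z)\otimes\id+\id\otimes v_i(z)\big)\circ\Delta.
\]
We have $\Delta\one=\one\otimes\one$, so applying both sides to $\one$ and setting $z=0$ shows that $v_i$ is primitive. The right-hand side is therefore $(\Delta v_i)(z)\circ\Delta$, and $\Delta$ is a morphism by Lemma \ref{lm:gen}(2). The projection $\varepsilon$ is a morphism because $V$ is $\bN^I$-graded.
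\end{proof}

\subsection{Primitive elements}\label{sec:prim}
Let $G\subset V$ be the span of all vectors obtained from the $v_i$ by iterating the products $a(n)b$ with $n\ge0$, with any bracketing. The $v_i$ themselves are included. Put
\[
C=\bQ[\dd]\,G\subset V.
\]
Note that $C_0=0$. Proposition \ref{prop:sym} will show that $C$ is the space of all primitive elements, in agreement with the notation of Theorem \ref{th:main}.

\begin{lemma}\label{lm:C}
The space $C$ is a vertex Lie subalgebra of $V$, and its elements are primitive.
\end{lemma}

\begin{proof}
By \eqref{eq:der}, we have $(\dd a)(n)b=-n\,a(n-1)b$ and $a(n)\dd b=\dd(a(n)b)+n\,a(n-1)b$. Since $G$ is closed under the products with $n\ge0$, so is $C$, by induction on the powers of $\dd$. If $a$ and $b$ are primitive and $n\ge0$, then $a(n)b$ is primitive by \eqref{eq:coder} and the equality $a(n)\one=0$. The vector $\dd a=a(-2)\one$ is primitive by \eqref{eq:coder} as well.
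\end{proof}

Let $S(C)$ be the symmetric algebra of $C$, with the usual bialgebra structure in which $C$ is primitive. For $M=V$ or $M=\cU(C)$, define the symmetrization map
\[
s_M\colon S(C)\to M,\qquad
a_1\cdots a_p\mapsto\frac1{p!}\sum_{\sigma\in\Sigma_p}\pm\,a_{\sigma(1)}(-1)\cdots a_{\sigma(p)}(-1)\one.
\]
Here $\Sigma_p$ is the symmetric group, and $\pm$ is given by the sign rule.

\begin{proposition}\label{prop:sym}
The map $s_{\cU(C)}$ is surjective, and $s_V$ is an isomorphism of coalgebras. The space of primitive elements of $V$ is $C$.
\end{proposition}

\begin{proof}
In both cases $M$ is generated by $C$, so it is spanned by monomials in $C$. Let $F_p$ be the span of those of length at most $p$. By \eqref{eq:comm}, the factors of a monomial of length $p$ can be permuted, up to sign, modulo $F_{p-1}$. If some factor $a(n)$ has $n\ge0$, we move it next to $\one$ and see that the monomial lies in $F_{p-1}$. Otherwise, by \eqref{eq:der}, every factor has the form
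\begin{equation}\label{eq:neg}
a(-k-1)=\big(\dd^ka/k!\big)(-1),\qquad k\ge0.
\end{equation}
Hence $F_p=s_M(S^pC)+F_{p-1}$, and $s_M$ is surjective.

Now write $s=s_V$. For homogeneous $a_1,\dots,a_p\in C$, formula \eqref{eq:coder} gives
\[
\Delta\big(a_1(-1)\cdots a_p(-1)\one\big)
=\sum_{J\sqcup K=\{1,\dots,p\}}\pm\prod_{j\in J}a_j(-1)\one\otimes\prod_{k\in K}a_k(-1)\one,
\]
with both products in increasing order. When we average over the orderings of $\{1,\dots,p\}$, all pairs of orderings of $J$ and $K$ occur equally often. Thus $s$ is a morphism of coalgebras.

The primitive elements of $S(C)$ are exactly those of $C$, since the coproduct followed by the product acts by $2^p$ on $S^pC$ and by $2$ on primitive elements. Suppose that $0\ne u\in S(C)_\bd$ lies in the kernel of $s$, with $|\bd|$ minimal. Then $\bd\ne0$, because $S(C)_0=\bQ$. The tensor $\Delta u-u\otimes1-1\otimes u$ is killed by $s\otimes s$, and it involves only components $S(C)_\be$ with $|\be|<|\bd|$, on which $s$ is injective. So this tensor vanishes and $u\in C$. But then $u=s(u)=0$, a contradiction. Therefore $s$ is an isomorphism, and the space of primitive elements of $V$ is $s(C)=C$.
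\end{proof}

\subsection{The main theorem and positivity of DT invariants}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) We saw in \S\ref{sec:coha} that $V$ is cocommutative and connected. Propositions \ref{prop:VA} and \ref{prop:bialg} make it a vertex bialgebra, and no choices were involved.

(2) By Lemma \ref{lm:C} and Proposition \ref{prop:sym}, the primitive elements form the vertex Lie algebra $C$. Its inclusion into $V$ extends to a morphism of vertex algebras $\pi\colon\cU(C)\to V$. This morphism respects coproducts and counits, since it does so on the generating subspace $C$. In the factorization $s_V=\pi\circ s_{\cU(C)}$, the map $s_V$ is bijective and $s_{\cU(C)}$ is surjective. Hence $\pi$ is an isomorphism.

For $a,b\in C$, formulas \eqref{eq:comm} and \eqref{eq:neg} give
\[
[a(-1),b(-1)]=[a,b](-1),\qquad\text{where}\quad
[a,b]=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,\dd^{k+1}\big(a(k)b\big)\in C.
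\]
The map $a\mapsto a(-1)$ is injective, so this bracket makes $C$ a Lie algebra acting on $V$. The map $U(C)\to V$, $u\mapsto u\one$, is a morphism of coalgebras by \eqref{eq:coder}. Its composite with the surjective symmetrization map $S(C)\to U(C)$ is $s_V$, so it is an isomorphism too.

(4) Recall that $\wt(a(n)b)=\wt(a)+\wt(b)-n-1$. Each of the iterated products that span $G_\bd$ involves $\bd_i$ copies of $v_i$ and $|\bd|-1$ operations with $n\ge0$. Together with \eqref{eq:weights}, this shows that every weight $h$ of $G_\bd$ satisfies
\begin{equation}\label{eq:bound}
\tfrac12\chi(\bd,\bd)\le h\le\tfrac12\sum_{i\in I}\bd_i\chi_{ii}-(|\bd|-1).
\end{equation}
By \eqref{eq:weights} again, $G_\bd$ is finite-dimensional and its cohomological degrees are congruent to $\chi(\bd,\bd)$ modulo $2$. The same holds for its quotient $W_\bd=C_\bd/\dd C_\bd$.

(3) The operator $\dd$ has $L$-degree $0$ and weight $1$, that is, cohomological degree $-2$. Let $\bd\ne0$, and let $t\in\Lambda_\bd$ be the arithmetic mean of the variables, so that $Dt=1$. For every $f\in\Lambda_\bd$ we have
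\[
f=D\sum_{n\ge0}\frac{(-1)^n\,t^{n+1}}{(n+1)!}\,D^nf,
\]
where the sum is finite. Thus $D$ is surjective on $\Lambda_\bd$, and $\dd$ is injective on $V_\bd$. Looking at components of top weight, we see that $V_\bd$ has no $\bQ[\dd]$-torsion. So $C_\bd=\bQ[\dd]G_\bd$ is a finitely generated torsion-free $\bQ[\dd]$-module, and hence it is free.
\end{proof}

Let us record the numerical consequence. The Poincar\'e series of a graded space $M$ is
\[
Z(M)=\sum_{\bd,k}(-1)^{\chi(\bd,\bd)}\dim M_\bd^k\;q^{-k/2}x^\bd.
\]
In the normalization of \cite{DM}, the DT invariants $\Omega_\bd$ are defined by
\[
Z(V)=\Exp\Big(\frac1{1-q}\sum_{\bd\ne0}(-1)^{\chi(\bd,\bd)}\,\Omega_\bd(q^{-1})\,x^\bd\Big),
\]
where $\Exp$ turns sums into products and sends $q^{k/2}x^\bd$ to $(1-q^{k/2}x^\bd)^{-1}$.

\begin{corollary}
We have $\Omega_\bd(q)=\sum_k\dim W_\bd^k\,q^{k/2}\in\bN[q^{\pm1/2}]$. Every power $q^h$ that occurs in $\Omega_\bd(q^{-1})$ satisfies \eqref{eq:bound}.
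\end{corollary}

\begin{proof}
Proposition \ref{prop:sym} gives $Z(V)=Z(S(C))=\Exp(Z(C))$, and freeness gives $Z(C)=Z(C/\dd C)/(1-q)$. It remains to recall that $W_\bd$ is a quotient of $G_\bd$.
\end{proof}

When every vertex carries a loop, \eqref{eq:bound} is exactly the bound of \cite[Theorem 1.2]{Ef}. In general, its upper end is lower than the one there by the sum of $\binom{\bd_i}2$ over the vertices without loops.

\subsection{Relationship to the principal free vertex algebra}\label{sec:free}
In \cite{DM}, the vertex bialgebra structure on $\cH_Q^\vee$ is transported from the principal free vertex algebra $\mathcal P_Q$. That algebra has primitive generators $u_i$ of $L$-degree $e_i$ and weight $\frac12\chi_{ii}$, and defining relations
\begin{equation}\label{eq:rel}
u_i(n)u_j=0,\qquad n\ge-\chi_{ij}.
\end{equation}
To compare the two structures we use the symmetric series of \cite[\S5.2]{DM}, a device that goes back to Feigin and Stoyanovsky \cite{FS}.

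\begin{proposition}
The vectors $v_i$ satisfy \eqref{eq:rel}. If vectors $u_i$ of the same degrees in a vertex algebra $M$ satisfy \eqref{eq:rel}, then $v_i\mapsto u_i$ extends to a unique morphism $\phi\colon V\to M$. Consequently, $V\cong\mathcal P_Q$ as vertex bialgebras.
\end{proposition}

\begin{proof}
For $n\ge-\chi_{ij}$, the weight of $v_i(n)v_j$ is less than $\frac12\chi(e_i+e_j,e_i+e_j)$, so this vector vanishes by \eqref{eq:weights}. The morphism $\phi$ is unique because the $v_i$ generate $V$.

To construct it, take $a=u_i$, $b=u_j$ and $l=-\chi_{ij}$ in \eqref{eq:borch}. The left-hand side vanishes for all $m,n$, which means that
\[
(z-w)^{-\chi_{ij}}u_i(z)u_j(w)=(w-z)^{-\chi_{ij}}u_j(w)u_i(z).
\]
Let $X=\{z_1,\dots,z_p\}$ be a set of type $\bd$, with $z_k$ of colour $i_k$. By the last equality, the series
\[
\Phi_M=\prod_{k<l}(z_k-z_l)^{-\chi(z_k,z_l)}\cdot u_{i_1}(z_1)\cdots u_{i_p}(z_p)\one\ \in\ M((z_1))\cdots((z_p))
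\]
is unchanged when two neighbours in the ordering of $X$ are interchanged. So it does not depend on the ordering. It contains no negative powers of the last variable, and therefore none of any variable. Hence $\Phi_M=\sum_\lambda u_\lambda m_\lambda$, where $u_\lambda\in M$ and $(m_\lambda)$ is the basis of $\Lambda_\bd$ formed by the orbit sums of monomials.

For $M=V$ and $u_i=v_i$, iterating \eqref{eq:R} gives $\langle\Phi_V,f\rangle=f(X)$. So the coefficients $v_\lambda$ of $\Phi_V$ form the basis of $V_\bd$ dual to $(m_\lambda)$. Define $\phi(v_\lambda)=u_\lambda$. Dividing the equality $\phi(\Phi_V)=\Phi_M$ by the product of binomials, which is invertible in $\bQ((z_1))\cdots((z_p))$, we get
\[
\phi\big(v_{i_1}(n_1)\cdots v_{i_p}(n_p)\one\big)=u_{i_1}(n_1)\cdots u_{i_p}(n_p)\one
\]
for all $i_k\in I$ and $n_k\in\bZ$. By Lemma \ref{lm:gen}, $\phi$ is a morphism.

Thus $V$ has the universal property of $\mathcal P_Q$. The resulting isomorphism respects the coalgebra structures, since the generators are primitive on both sides.
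\end{proof}

For $M=\mathcal P_Q$, the transpose of $\phi$ sends a functional $\xi$ to the polynomial $\xi(\Phi_M)$. This is the isomorphism $\mathcal P_Q^\vee\to\cH_Q$ of \cite[\S5.2]{DM}, so the two vertex bialgebra structures on $\cH_Q^\vee$ coincide.

\end{document}
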